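\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\CP}{\mathcal{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Hamilton Cycles in Random Networks]{Hamilton Cycles in Random Networks: Log-Star Time at Every Polynomial Density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Hamilton cycle is the shortest ring through all nodes of a network, and constructing one is a basic example of a global task in distributed computing. We study this task in the CONGEST model, where $n$ nodes work in synchronous rounds and every link carries $O(\log n)$ bits per round.

When the network is the random graph $G_{n,p}$, Turau showed that $O(\log n)$ rounds suffice if $p\ge \log^{3/2}n/\sqrt n$. It has remained open whether logarithmic time is possible in substantially sparser networks, for which the best known bound is the $2^{O(\sqrt{\log n})}$ of Ghaffari and Li.

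We show that for every fixed $\eps>0$ and all $p\ge n^{-1+\eps}$, a Hamilton cycle can be found in $O(\log^* n)$ rounds with probability $1-o(1)$. More generally, if $np\ge 2^{100\sqrt{\log n}}$ and $\kappa=\log n/\log (np)$, then $2^{O(\kappa)}\log^* n$ rounds suffice. We also prove that $\Omega(\kappa)$ rounds are necessary, even with messages of unbounded size. Thus the density that we require for log-star time is almost the smallest possible.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the time that a sparse random network needs to arrange all of its nodes in a single ring, using only the links that it already has. Rings support token circulation, routing with tables of constant size, and several schemes for streaming and for in-network computation; see~\cite{Tu} and the references there. The shortest ring that one can hope for is a Hamilton cycle. Finding one is a global task: it is not enough that every node picks two neighbors consistently, because the chosen links must also form one cycle rather than several.

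Since the problem is NP-hard on general graphs, much of the algorithmic work on it concerns \emph{random} networks. We use the binomial random graph $G_{n,p}$, in which the pairs of $n$ nodes are linked independently with probability $p$. By a theorem of Koml\'os and Szemer\'edi~\cite{KS}, this graph is Hamiltonian with probability $1-o(1)$ as soon as $np-\ln n-\ln\ln n\to\infty$. The known fast distributed algorithms need far more edges than that, and the task of weakening their requirements on $p$ is recorded in Frieze's survey~\cite[Problem 25]{Fr}.

\subsection*{The CONGEST Model}
In the CONGEST model~\cite{Pe} every node has a distinct identifier of $O(\log n)$ bits\footnote{Logarithms without a specified base are binary, and $\log^* n$ is the number of times that the logarithm must be applied to $n$ to obtain a number that is at most $1$.} and a private source of random bits. Initially it knows $n$, $p$ and its own neighbors. In each round it may send a message of $O(\log n)$ bits to each neighbor, and local computation is free. An algorithm \emph{finds} a Hamilton cycle if in the end every node knows its two edges on that cycle.

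The first distributed algorithm for our problem is due to Levy, Louchard and Petit~\cite{LLP}. It takes $O(n^{3/4+\eps})$ rounds in expectation and needs $p=\omega(\sqrt{\log n}/n^{1/4})$. Chatterjee, Fathi, Pandurangan and Pham~\cite{CFPP} obtained $n^{\delta}\log^{O(1)}n$ rounds for $p=c\ln n/n^{\delta}$, where $0<\delta\le1$ and $c$ is large. Turau~\cite{Tu} reduced the time to $O(\log n)$ for $p\ge\log^{3/2}n/\sqrt n$, and Rybicki, Verbitsky and Zhukovskii~\cite{RVZ} recently achieved the same time, in the same range, in anonymous networks. For sparser graphs the best bound is due to Ghaffari and Li~\cite{GL}. By simulating a parallel algorithm of Coppersmith, Raghavan and Tompa~\cite{CRT}, they find a Hamilton cycle in $2^{O(\sqrt{\log n})}$ rounds when the average degree is at least a large multiple of $\log n$. In the shared-memory CRCW PRAM model, and for constant $p$, MacKenzie and Stout~\cite{MS} achieved expected time $O(\log^* n)$.

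\subsection*{Our contribution}
The value $p=n^{-1/2}$ is a natural limit for the method of~\cite{Tu}, which inserts new nodes into the cycle along triangles: below this value, a typical edge lies in no triangle. To our knowledge, no algorithm with logarithmic running time was known for $p=o(n^{-1/2})$, and no algorithm with sublogarithmic running time was known in the sparse case at all. Throughout the paper we write
\[
\kappa:=\frac{\log n}{\log (np)},
\]
which is the order of magnitude of the diameter of $G_{n,p}$. Our main result removes the barrier at $n^{-1/2}$ and at the same time improves the running time above it.

\begin{thm}\label{thm:main}
Let $np\ge 2^{100\sqrt{\log n}}$. There is a randomized CONGEST algorithm that runs for $2^{O(\kappa)}\log^* n$ rounds and finds a Hamilton cycle of $G_{n,p}$ with probability $1-O(n^{-2})$. In particular, for every fixed $\eps>0$ and all $p\ge n^{-1+\eps}$, it takes $O(\log^* n)$ rounds.
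\end{thm}

The probability is taken over both the graph and the random bits of the nodes. The running time is $o(\log n)$ already for $np\ge n^{C/\log\log n}$, where $C$ is a large constant, and it improves on~\cite{GL} whenever $np=2^{\omega(\sqrt{\log n})}$. Our second result shows that some dependence on the density cannot be avoided.

\begin{thm}\label{thm:lower}
Let $np\ge\ln n$. Every randomized algorithm that runs for at most $\kappa/16-1$ rounds finds a Hamilton cycle of $G_{n,p}$ with probability $o(1)$. This remains true if the messages have unbounded size, if the nodes share their random bits, and if any $2$-factor is accepted as output.
\end{thm}

Hence $O(\log^* n)$ rounds are enough when $np\ge n^{\Omega(1)}$, and they are not enough when $np\le n^{o(1/\log^* n)}$.

Let us also say what the theorems do not give. For $np=2^{O(\sqrt{\log n})}$ we do not improve on~\cite{GL}. We do not know whether the factor $\log^* n$, or the exponential dependence on $\kappa$, is necessary. Finally, apart from its list of neighbors, a node in our algorithm stores $O((np)^{2/5})$ words. The algorithm is therefore fully distributed in the sense of~\cite{CFPP}, but it does not match the $O(\log n)$ bits of memory per node achieved in~\cite{Tu}.

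\subsection*{Proof Ideas \& Techniques}
In sublogarithmic time we cannot afford to follow a long cycle in order to see whether it contains every node. We therefore cover most of the graph with short paths, fix a cyclic order on these paths in advance, and join consecutive paths by short disjoint connections. The nodes that the connections do not use must also end up on the cycle. For this we use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, with absorbers of the kind used in random graphs by K\"uhn and Osthus~\cite{KO} and by Montgomery~\cite{Mo}. Both the absorbers and the final cycle are then obtained from a single procedure, which joins linearly many \emph{prescribed} pairs of nodes by vertex-disjoint paths.

This procedure is the main part of the work. A node cannot locate its partner by exploring the graph, since all the other nodes are searching at the same time. Instead, paths are assembled from the bottom up: a node joins two short paths if their far ends have labels with a long common prefix. This pairing step comes from the routing scheme of Ghaffari and Li~\cite{GL}, which builds on~\cite{GKS}, and it resembles Wagner's generalized birthday algorithm~\cite{Wa}. We carry it out in a layered auxiliary graph and keep exact counts. For bounded $\kappa$ this gives every pair a large family of paths in a constant number of rounds, and no node is overloaded by more than a constant factor. A random choice from these families is already free of conflicts for most pairs. The remaining pairs make more and more attempts in parallel, as in the log-star techniques of~\cite{GMV,SW}.

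The lower bound is a parity argument. Deleting one edge of the cycle changes the parity of a nearby cut, and the nodes on that cut do not hear about the deletion in time.

\subsection*{Outline}
Section~\ref{sec:prelim} states two concentration inequalities and fixes the parameters. In Section~\ref{sec:prop} we establish the properties of $G_{n,p}$ on which the algorithm relies, ending with the construction of the families of paths. Theorem~\ref{thm:main} is proved in Section~\ref{sec:cycle}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

We need the following form of the Chernoff bounds; see~\cite[Section 2.1]{JLR}.

\begin{thm}[Chernoff Bounds]\label{thm:chernoff}
If $X$ has a binomial or Poisson distribution with mean $\mu$, then
\[
\prob(X\le\mu/2)\le e^{-\mu/8}\qquad\text{and}\qquad\prob(X\ge2\mu)\le e^{-\mu/3}.
\]
\end{thm}

The number of conflicts between randomly chosen paths is not a sum of independent variables. However, no single choice has a large effect on it, and so the inequality of McDiarmid~\cite{Mc} applies.

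\begin{thm}[Bounded Differences Inequality]\label{thm:bd}
Let $X$ be a function of $N$ independent random variables, and suppose that changing any one of them changes $X$ by at most $c$. Then for $x>0$ each of the events $X\ge\ex X+x$ and $X\le\ex X-x$ has probability at most $\exp(-2x^2/(Nc^2))$.
\end{thm}

We always assume that $n$ is large. A probability is called \emph{negligible} if it is $n^{-\omega(1)}$. Up to the end of Section~\ref{sec:cycle} we assume the hypothesis of Theorem~\ref{thm:main}, and we set
\[
k=\lceil5\kappa\rceil,\qquad L=2^k,\qquad q=\lceil n^{1/k}\rceil,\qquad M=q^k,\qquad b=\lceil\log n\rceil^2,\qquad \rho=\frac{qLb}{M}.
\]
Here $L$ will be the length of the connecting paths, and $M$ the number of labels. We have made no attempt to optimize the constants. Since $\kappa\ge1$ and $n^{1/k}\le q\le2n^{1/k}$, we have
\begin{equation}\label{eq:basic}
L\ge32,\qquad n\le M\le Ln,\qquad q\le2(np)^{1/5},\qquad \frac{qb}{n}\le\rho\le\frac{qLb}{n}.
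\end{equation}
Moreover, $k\le6\kappa\le0.06\sqrt{\log n}$, and hence $\log q\ge(\log n)/k\ge16\sqrt{\log n}$. It follows that
\begin{equation}\label{eq:room}
(Lb)^{40}\le q.
\end{equation}

A set $S$ of nodes is \emph{marked} if every node knows whether it belongs to $S$. It is \emph{numbered} if, in addition, all nodes know $|S|$ and its members hold the distinct numbers $0,\dots,|S|-1$.

\section{Properties of $G_{n,p}$}\label{sec:prop}

Let $G=G_{n,p}$ have vertex set $V$. Our first lemma is a distributed form of the usual multiple exposure of the edges. Put $R=(Lb)^{35}$.

\begin{lem}\label{lem:split}
The nodes can define multigraphs $G_1,\dots,G_R$ on $V$ such that the multiplicities of all pairs in all of them are independent Poisson variables with mean $\rho$, and only edges of $G$ have positive multiplicity. With probability at least $1-n^{-2}$, this takes $O(1)$ rounds, and a round in which every edge of every $G_i$ carries a message can be simulated by $O(1)$ rounds in $G$.
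\end{lem}

\begin{proof}
By \eqref{eq:basic} and \eqref{eq:room} we have $R\rho\le q^2/n\le\min\{p,n^{-1/2}\}$. In particular, $p':=1-e^{-R\rho}\le p$. For each edge of $G$, its endpoint with the smaller identifier does the following. With probability $1-p'/p$ it sets all $R$ multiplicities to zero. Otherwise it draws them as independent Poisson variables with mean $\rho$, conditioned on not all being zero. Pairs that are not edges of $G$ get multiplicity zero. For every pair the resulting vector is nonzero with probability exactly $p'$, so it has the required distribution, and different pairs are independent.

The sum of the multiplicities of a pair is Poisson with mean at most $n^{-1/2}$, so it exceeds $7$ with probability at most $n^{-4}$. Thus, with probability at least $1-n^{-2}$, each link of $G$ has to carry at most seven edges of the multigraphs. Their indices, and later their messages, are then transmitted in $O(1)$ rounds.
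\end{proof}

From now on we describe and analyze the algorithm on $G_1,\dots,G_R$. A multigraph is \emph{fresh} if the algorithm has not used it yet. A fresh multigraph is independent of everything that has been computed so far. In the lemmas that follow, the input sets may depend on the past in an arbitrary way, and probabilities are conditional on the past. We reserve $G_1$ for counting.

\begin{lem}\label{lem:number}
Except with negligible probability, $G_1$ has diameter at most $k+1$. If this is the case, then any marked set can be numbered in $O(k)$ rounds, using only $G_1$.
\end{lem}

\begin{proof}
Two nodes are adjacent in $G_1$ with probability $p_1=1-e^{-\rho}\ge qb/(2n)$. Run a breadth-first search from a fixed node, and stop at the first level with at least $n/8$ nodes. Suppose that the current level has $s<n/8$ nodes, and that every level so far was at least twice as large as the previous one. Then at least $3n/4$ nodes have not been reached, and each of them joins the next level independently with probability at least $\frac12\min\{1,sp_1\}$. By Theorem~\ref{thm:chernoff}, the next level has at least
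\[
\frac{3}{16}\min\{n,\,sqb/2\}\ge\min\{n/8,\,qs\}
\]
nodes, except with negligible probability. Since $q^k\ge n$, the search stops at depth at most $k$. A node that has not been reached by then has no neighbor in the last level with probability at most $e^{-np_1/8}$, which is negligible. A union bound gives the first claim.

Flooding the smallest identifier for $k+1$ rounds now produces a breadth-first spanning tree. To number a marked set, the nodes add up the numbers of marked nodes in their subtrees. The root then broadcasts the total, and every node divides its interval of numbers among itself and its children.
\end{proof}

We assume from now on that the conclusion of Lemma~\ref{lem:number} holds. The next lemma finds large matchings between sets that are not too small.

\begin{lem}\label{lem:match}
Let $S,S'$ be disjoint marked sets of the same size $u\ge n/L^{28}$. In $O(1)$ rounds, using one fresh multigraph, the nodes find a matching between $S$ and $S'$ with at least $u/2$ edges, except with negligible probability.
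\end{lem}

\begin{proof}
Every node of $S$ proposes to a uniformly random neighbor in $S'$, and every node that receives a proposal accepts one. A given node of $S$ has no neighbor in $S'$ with probability $e^{-\rho u}\le e^{-b}$. Conditional on the event that all of them have such a neighbor, the proposals are independent and, by symmetry, uniform in $S'$. The expected number of nodes that receive a proposal is then at least $(1-1/e)u\ge0.6u$. By Theorem~\ref{thm:bd}, this number is smaller than $u/2$ with probability at most $e^{-u/50}$.
\end{proof}

The last lemma of this section is the central one. It provides many short walks between prescribed pairs, and it spreads these walks almost evenly over the intermediate nodes.

\begin{lem}\label{lem:walks}
Let $Y_0,\dots,Y_L$ be numbered sets, each with at least $n/(L^{15}b^2)$ nodes, such that $Y_j\cap Y_{j+1}=\emptyset$ for $0\le j<L$ and $|Y_0|=|Y_L|=m$. In $O(L)$ rounds, using at most $4L^{33}b^4$ fresh multigraphs, the nodes construct a family $\CP$ of walks $y_0y_1\cdots y_L$ with $y_j\in Y_j$, no two of which share an edge of a multigraph. Except with negligible probability, it has the following properties.
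\begin{itemize}
\item[(I)] For every $0\le a<m$, at least $qbM/(2m)$ walks of $\CP$ start at node number $a$ of $Y_0$, and all of them end at node number $a$ of $Y_L$.
\item[(II)] For $0\le j<L$, every node of $Y_j$ is the vertex $y_j$ of at most $4qLbM/|Y_j|$ walks of $\CP$.
\end{itemize}
Each node of $Y_0$ knows the first edges of its walks, and messages can be forwarded along all walks simultaneously, in either direction, at the speed of one edge per round.
\end{lem}

\begin{proof}
We first define an auxiliary multigraph $H$. A \emph{label} is an integer in $\{0,\dots,M-1\}$, written with $k$ digits in base $q$. The vertices of $H$ are the pairs $(j,\lambda)$, where $0\le j\le L$ is the \emph{layer} and $\lambda$ is a label. The vertex $(j,\lambda)$ is simulated by the node of $Y_j$ whose number is $\lambda\bmod|Y_j|$. A node of $Y_j$ thus simulates at most
\[
\lceil M/|Y_j|\rceil\le 2M/|Y_j|\le\nu:=2L^{16}b^2
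\]
vertices of layer $j$. Reserve a fresh multigraph for every triple $(j,\alpha,\beta)$ with $0\le j<L$ and $1\le\alpha,\beta\le\nu$; there are $L\nu^2=4L^{33}b^4$ such triples. The edges between $y\in Y_j$ and $y'\in Y_{j+1}$ in this multigraph become the edges of $H$ between the $\alpha$th vertex of $y$ in layer $j$ and the $\beta$th vertex of $y'$ in layer $j+1$. In this way every pair of vertices in consecutive layers is joined by an independent Poisson number of edges, with mean $\rho$.

An \emph{$i$-block}, for $0\le i\le k$, is an interval of layers $[j,j+2^i]$ with $j$ divisible by $2^i$. For every $i$-block we will construct a collection of edge-disjoint paths from its first layer to its last layer, which we call its \emph{links}. The labels of the two ends of a link will have the same first $i$ digits, and this common prefix is the \emph{type} of the link. The links of a $0$-block are simply its edges.

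Let $b_i=Lb/2^{i+1}$, so that $b_{k-1}=b$. For $i=0,\dots,k-1$ we perform the following step in every $(i+1)$-block. The block consists of two $i$-blocks, which share its middle layer. Let $z$ be a vertex in the middle layer and let $c$ be a digit. In each of the two halves, $z$ looks at those of its links whose other end has a label with $(i+1)$st digit equal to $c$. If one of these two collections has fewer than $b_i$ members, we say that there is a \emph{failure}. Otherwise $z$ draws $b_i$ links from each collection, uniformly at random and without replacement, and joins them in pairs in the order in which they were drawn. Links that are not drawn are discarded. Both ends of a new link have labels that begin with the first $i$ digits of $z$ followed by $c$, as required.

To implement the step, $z$ remembers which of its edges it has paired, and it sends to each end of a new link the label of the opposite end. Since the links are edge-disjoint, this takes $O(2^i)$ rounds. All the steps together take $O(L)$ rounds, and the stored pairings allow messages to be forwarded as claimed.

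We now show the following by induction on $i\ge1$, where the links of a block are listed by type, then by middle vertex, and then by the order in which they were drawn.
\begin{itemize}
\item[($*$)] Conditional on there being no failure inside a given $i$-block, the block has exactly $b_{i-1}q^{k-i+1}$ links of each type. The labels of the ends of all its links are mutually independent, and each is uniform among the labels that begin with the type of its link.
\end{itemize}
The second sentence of ($*$) also holds for a $0$-block, once we condition on the number of its edges and list them in random order. Consider an $(i+1)$-block, and condition on there being no failure inside its halves. The halves depend on disjoint sets of edges and random bits, so they are still independent. For every link of either half, reveal its end in the middle layer and the first $i+1$ digits of its other end. The remaining digits of the other ends are independent and uniform. The occurrence of a failure and the choice of the pairs depend only on the revealed information and on new random bits. Hence, if there is no failure, the ends of the new links are distributed as stated in ($*$). Moreover, each type of length $i+1$ receives $b_i$ links from each of $q^{k-i}$ middle vertices. This completes the induction.

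Next we bound the probability of a failure in step $i$, given that there is none inside the two halves. For $i=0$, the size of each collection is Poisson with mean $\rho M/q=Lb=2b_0$. For $i\ge1$, it follows from ($*$) that the size is binomial with $b_{i-1}q^{k-i+1}$ trials and success probability $q^{-(k-i)}\cdot q^{-1}$, so its mean is $b_{i-1}=2b_i$. By Theorem~\ref{thm:chernoff}, a collection is too small with probability at most $e^{-b_i/4}\le e^{-b/4}$. There are at most $2LMq$ collections altogether, so the probability of a failure is negligible.

Let $\CP$ consist of the links of the unique $k$-block, with every vertex replaced by the node that simulates it. By ($*$) there are exactly $qb$ links from $(0,\lambda)$ to $(L,\lambda)$ for every label $\lambda$, and no others. At least $\lfloor M/m\rfloor\ge M/(2m)$ labels are congruent to $a$ modulo $m$, which proves (I). Finally, the number of edges from a vertex of $H$ to the next layer is Poisson with mean $\rho M=qLb$. Except with negligible probability, all these numbers are at most $2qLb$. The links are edge-disjoint, and a node of $Y_j$ simulates at most $2M/|Y_j|$ vertices of layer $j$, so (II) follows.
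\end{proof}

\section{Hamilton Cycles in Random Graphs}\label{sec:cycle}

The algorithm builds an absorbing path, covers the other nodes by short paths, and finally joins all these paths into a cycle. The following three lemmas provide the necessary procedures. We start with the one that joins prescribed pairs, since it is used both in the first and in the last phase.

\begin{lem}\label{lem:link}
Let $m\ge n/L^{15}$, and let $\{s_0,\dots,s_{m-1}\}$ and $\{t_0,\dots,t_{m-1}\}$ be numbered sets with $s_a\ne t_a$ for all $a$. Let $U$ be a marked set that is disjoint from both of them and has at least $L^5m$ nodes. Except with negligible probability, the nodes find in $O(L\log^* n)$ rounds a path of length $L$ from $s_a$ to $t_a$ for every $a$, such that the interiors of these paths are pairwise disjoint subsets of $U$. At most $12L^{33}b^5$ fresh multigraphs are used.
\end{lem}

\begin{proof}
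We call the pairs $(s_a,t_a)$ \emph{requests}, and we say that a request is \emph{served} once its path has been fixed. Define
\[
r_0=8,\qquad r_{i+1}=\min\{2^{r_i/2},b\},\qquad m_i=\lceil64m/r_i^2\rceil,
\]
and let $f$ be the first index with $r_f=b$. Then $f=O(\log^* n)$. The sequence $r_0,\dots,r_{f-1}$ begins with $8,16,256$ and at least doubles at every step, so $\sum_{i\le f}r_i\le3b$ and $\sum_{i\le f}1/r_i\le1/4$. Also $m_0=m$, and
\begin{equation}\label{eq:mi}
\frac{n}{L^{15}b^2}\le m_i\le\min\Big\{m,\frac{128m}{r_i^2}\Big\}\qquad(0\le i\le f).
\end{equation}
The procedure has stages $0,\dots,f$. We will show that, except with negligible probability,
\begin{equation}\label{eq:inv}
\text{at most $m_i$ requests are unserved at the beginning of stage $i$,}
\end{equation}
and that none is unserved after stage $f$.

Stage $i$ consists of $r_i$ \emph{trials}, which run simultaneously. Each trial is given its own sets $Y_1,\dots,Y_{L-1}\subseteq U$, of size $16L^2m_i$ each. All these sets, over all trials and stages, are pairwise disjoint. This is possible, because by \eqref{eq:mi} their total size is at most
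\[
16L^3\sum_{i\le f}r_im_i\le16L^3\cdot32m\le L^5m.
\]
We take them to be fixed intervals in a numbering of $U$, so that they are numbered as well.

Exactly $m_i$ requests take part in stage $i$. In stage $0$ these are all the requests, with their given numbers. In a later stage we number the nodes $s_a$ anew by Lemma~\ref{lem:number}, starting with those of the unserved requests, and the first $m_i$ requests take part. By \eqref{eq:inv} they include all unserved ones. Each $s_a$ sends its new number to $t_a$ along one of the walks that it obtained in the first trial of stage $0$.

In a trial we apply Lemma~\ref{lem:walks}, where $Y_0$ and $Y_L$ consist of the participating nodes $s_a$ and $t_a$, respectively. All the resulting walks are paths in $G$. Every participating $s_a$ then chooses one of its paths uniformly at random. A chosen path is \emph{clean} if none of its interior nodes lies on another path chosen in the same trial. The nodes determine which paths are clean by sending a token forward and back along every chosen path. At the end of the stage, each unserved request that has a clean path in some trial fixes one such path and informs the nodes on it. The fixed paths clearly have disjoint interiors. A stage takes $O(L)$ rounds, and the at most $3b$ trials use at most $12L^{33}b^5$ multigraphs in total.

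It remains to bound the number $F$ of participating requests that obtain no clean path in stage $i$. Condition on the families $\CP$ of all trials of this stage, and assume that they satisfy (I) and (II). The $r_im_i$ choices of paths are then independent. In a given trial, (I) shows that any particular path is chosen with probability at most $2m_i/(qbM)$. By (II), the expected number of chosen paths through a given node of $Y_j$, where $1\le j<L$, is therefore at most
\[
\frac{4qLbM}{16L^2m_i}\cdot\frac{2m_i}{qbM}=\frac1{2L}.
\]
Fix the choice of one request. Its path has $L-1$ interior nodes, so the other choices leave it clean with probability at least $1/2$. Since the trials are independent, we obtain
\[
\ex F\le2^{-r_i}m_i.
\]
For $i=f$ this is at most $2^{-b}n$, so $F=0$ except with negligible probability.

For $i<f$ we have $\ex F\le m/r_{i+1}^2\le m_{i+1}/2$. Suppose that one choice is changed. The clean paths of a trial have disjoint interiors. Hence at most $L-1$ other paths stop being clean, namely those that meet the new path, and at most $L-1$ other paths become clean, namely those that met the old one. These two effects have opposite signs, so $F$ changes by at most $L$. Theorem~\ref{thm:bd}, together with \eqref{eq:room} and \eqref{eq:mi}, gives
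\[
\prob(F>m_{i+1})\le\exp\Big(-\frac{m_{i+1}^2}{2r_im_iL^2}\Big)\le\exp\Big(-\frac{n}{2L^{32}b^5}\Big)\le e^{-n/q},
\]
which is negligible. This proves \eqref{eq:inv} for the next stage, and with it the lemma.
\end{proof}

The next lemma constructs a long path together with a large set $W$ of optional nodes, any subset of which can be taken out of the path by local changes. The final connections will run through $W$.

\begin{lem}\label{lem:absorb}
Except with negligible probability, the nodes construct in $O(L\log^* n)$ rounds marked sets $W\subseteq A$ and two distinct nodes $s,t\in A\setminus W$ with the following properties. We have $|W|=\lfloor n/L^8\rfloor$ and $|A|\le n/2$. For every $W'\subseteq W$ there is a path from $s$ to $t$ with vertex set $A\setminus W'$, and once $W'$ is marked, the nodes find this path in $O(L)$ rounds.
\end{lem}

\begin{proof}
Let $w=\lfloor n/L^8\rfloor$ and $h=L/2$. Apply Lemma~\ref{lem:match} to two disjoint sets of size $2w$, keep $w$ edges of the matching, and number them as $x_0y_0,\dots,x_{w-1}y_{w-1}$. Put $W=\{x_0,\dots,x_{w-1}\}$. Next apply Lemma~\ref{lem:link} to the requests $(y_a,x_a)$, where $U$ consists of all other nodes. Together with the edges $x_ay_a$, this yields $w$ disjoint cycles
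\[
x_a\,c^a_0\,c^a_1\cdots c^a_{L-1}\,x_a,\qquad\text{where }c^a_0=y_a.
\]
In $O(L)$ rounds every node $c^a_i$ learns $a$ and $i$.

We now apply Lemma~\ref{lem:link} a second time, where $U$ consists of all nodes outside these cycles. The requests are
\[
(c^a_i,\,c^a_{L-i})\quad\text{for }0\le a<w,\ 1\le i<h,
\qquad\text{and}\qquad
(c^a_h,\,c^{a+1}_0)\quad\text{for }0\le a<w-1.
\]
The request that starts at $c^a_i$ gets the number $ah+i-1$, which both of its ends can compute. In both applications the number $m$ of requests satisfies $w\le m\le Lw$. Hence $m\ge n/L^{15}$ and $L^5m\le n/L^2\le|U|$, as required. Let $A$ be the set of nodes on the cycles and on the new paths. Then $|A|\le w(L+1)+wh(L-1)\le wL^2\le n/2$.

Fix $a$ and drop it from the notation. Let $R_i$ be the path that joins $c_i$ and $c_{L-i}$. Consider the two paths
\begin{align*}
P^-&=c_0\,c_1\,R_1\,c_{L-1}\,c_{L-2}\,R_2\,c_2\,c_3\,R_3\,c_{L-3}\cdots c_{h-1}\,R_{h-1}\,c_{h+1}\,c_h,\\
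P^+&=c_0\,x\,c_{L-1}\,R_1\,c_1\,c_2\,R_2\,c_{L-2}\,c_{L-3}\,R_3\,c_3\cdots c_{h+1}\,R_{h-1}\,c_{h-1}\,c_h.
\end{align*}
Each of them traverses $R_1,\dots,R_{h-1}$ in this order and in alternating directions, and it passes from one to the next along an edge of the cycle. The endings are as displayed because $h-1$ is odd. Both paths lead from $c_0$ to $c_h$ and contain all the nodes $c_i$ and all the paths $R_i$. The only difference between their vertex sets is that $P^+$ contains $x$.

Let $s=c^0_0$ and $t=c^{w-1}_h$. Given $W'$, use $P^-$ for those $a$ with $x_a\in W'$ and $P^+$ for all other $a$, and concatenate these paths with the paths from $c^a_h$ to $c^{a+1}_0$. The result is a path from $s$ to $t$ with vertex set $A\setminus W'$. Only edges of the cycles depend on $W'$, so it suffices that every $x_a$ sends one bit around its own cycle.
\end{proof}

It remains to deal with the nodes outside $A$. We need to cover them by so few paths that $W$ is large enough to connect all of these paths.

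\begin{lem}\label{lem:cover}
Let $Z$ be a marked set of at least $n/2$ nodes. Except with negligible probability, the nodes partition $Z$ in $O(L^{14})$ rounds into paths $Q_1,\dots,Q_{m-1}$, where
\[
n/L^{15}\le m\le4n/L^{14}.
\]
A path may consist of a single node. All nodes know $m$, and the first and last nodes of $Q_a$ know $a$. At most $28k$ fresh multigraphs are used.
\end{lem}

\begin{proof}
Let $\ell=L^{14}$ and $u=\lfloor|Z|/\ell\rfloor$. Number $Z$ and split it into sets $Z_1,\dots,Z_\ell$ of size $u$ and a remainder of fewer than $\ell$ nodes. For all $j<\ell$ simultaneously we build a matching between $Z_j$ and $Z_{j+1}$. To this end we run the procedure of Lemma~\ref{lem:match} $28k$ times on the nodes that are still unmatched in this matching. In each repetition one fresh multigraph serves all values of $j$. As long as at least $n/L^{28}$ nodes on each side are unmatched, their number is at least halved. Since $2^{-28k}u\le n/L^{28}$, at most $n/L^{28}$ nodes on each side are unmatched in the end.

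The union of the matchings partitions $Z$ into paths with at most $\ell$ nodes each. A path starts in $Z_1$, or in the remainder, or at a node of some $Z_{j+1}$ that has no partner in $Z_j$. The number of paths is thus at least $u\ge n/L^{15}$ and at most
\[
u+\ell+\ell n/L^{28}\le3n/L^{14}.
\]
Finally, we number the first nodes of the paths and pass each number along its path, which takes $O(\ell)$ rounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct $A$, $W$, $s$ and $t$ by Lemma~\ref{lem:absorb}, and apply Lemma~\ref{lem:cover} to $Z=V\setminus A$. Think of $s$ and $t$ as the first and the last node of a further path $Q_0$, which is yet to be chosen. For $0\le a<m$, let $s_a$ be the last node of $Q_a$ and let $t_a$ be the first node of $Q_{a+1}$, with indices taken modulo $m$. None of these nodes lies in $W$, and
\[
L^5m\le4n/L^9\le|W|.
\]
So we may apply Lemma~\ref{lem:link} with $U=W$. Let $W'$ be the set of interior nodes of the resulting paths, and let $Q_0$ be the path with vertex set $A\setminus W'$ given by Lemma~\ref{lem:absorb}. The paths $Q_0,\dots,Q_{m-1}$ and the $m$ connecting paths form one cycle, which contains each node of $(A\setminus W')\cup Z\cup W'=V$ exactly once. Every node knows its two edges on it.

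We have used Lemma~\ref{lem:link} three times, so the number of multigraphs needed is at most $2+28k+36L^{33}b^5\le R$. The number of rounds is
\[
O(L^{14}+L\log^* n)=2^{O(\kappa)}\log^* n.
\]
The exceptional event of Lemma~\ref{lem:split} has probability at most $n^{-2}$. All the other exceptional events are negligible, and there are only polynomially many of them.
\end{proof}

The bound on the memory stated in the introduction follows from the same construction. The total degree of a node in $G_1,\dots,G_R$ is Poisson with mean at most $q^2$, so it is at most $2q^2=O((np)^{2/5})$ except with negligible probability. A node stores $O(1)$ words for each of these edges and for each of the at most $9b\le q$ trials.

\section{The Lower Bound}\label{sec:lower}

We now prove Theorem~\ref{thm:lower}. Write $d=np$, and consider an algorithm that runs for $r$ rounds, where $0\le r\le\kappa/16-1$. Then
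\begin{equation}\label{eq:r}
d\le n^{1/16}\qquad\text{and}\qquad d^{4r+4}\le n^{1/4}.
\end{equation}
We say that the algorithm \emph{succeeds} on a graph if its output is a $2$-factor of that graph. The only property of the algorithm that we use is the following. Once all random bits are fixed, deleting a set of edges does not change the output of a node whose distance from all their endpoints is greater than $r$.

\begin{lem}\label{lem:parity}
Let $G'$ be obtained from a graph $G$ by deleting some edges, one of which is $e=uv$. Suppose that $e$ lies on no cycle of length at most $2r+2$ in $G$, and that no other deleted edge has an endpoint within distance $2r+1$ of $u$ in $G$. If the algorithm outputs on $G$ a $2$-factor $F$ that contains $e$, then with the same random bits it does not succeed on $G'$.
\end{lem}

\begin{proof}
Let $S$ be the set of nodes within distance $r$ of $u$ in $G-e$. The distance between $u$ and $v$ in $G-e$ is at least $2r+2$, so $v\notin S$. Consider any edge of $G$ other than $e$ that leaves $S$, and let $y$ be its end outside $S$. In $G-e$, the node $y$ has distance exactly $r+1$ from $u$, and therefore at least $r+1$ from $v$. So its distance from $\{u,v\}$ in $G$ is $r+1$. By the triangle inequality, it is also at distance at least $r+1$ from the endpoints of all the other deleted edges. Hence $y$ has the same output on $G$ and on $G'$.

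If the output on $G'$ were a $2$-factor $F'$, then the edges of $F'$ that leave $S$ would be exactly those of $F$, except for $e$. This is impossible, since every $2$-factor has an even number of edges leaving $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\sigma$ be the probability of success on $G_{n,p}$. Fix an integer $t\ge2$ and put $\eta=n^{-2/3}$. Let $G^0=G_{n,p}$, and for $0\le i<t-1$ obtain $G^{i+1}$ from $G^i$ by deleting every edge independently with probability $\eta$. We run the algorithm on $G^0,\dots,G^{t-1}$, always with the same random bits.

The graph $G^i$ is a binomial random graph with edge probability $p_i=p(1-\eta)^i$. The relative entropy of its law with respect to that of $G_{n,p}$ is at most
\[
\binom n2\frac{(p-p_i)^2}{p(1-p)}\le n^2p\,t^2\eta^2=t^2dn^{-1/3}=o(1).
\]
By Pinsker's inequality, the algorithm succeeds on each $G^i$ with probability $\sigma+o(1)$. We will show that for $i<j$ it succeeds on both $G^i$ and $G^j$ with probability $o(1)$. This implies $t\sigma\le1+o(1)$, and since $t$ is arbitrary, the theorem follows.

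A given node has degree at least $\lceil d^2\rceil$ in $G^i$ with probability at most $(e/d)^{d^2}=o(1/n)$. The expected number of edges of $G^i$ that lie on cycles of length at most $2r+2$ is at most $\sum_{s\le2r+2}d^s\le n^{1/4}$. So with probability $1-o(1)$ the maximum degree of $G^i$ is at most $d^2$, and at most $n/2$ of its edges lie on such cycles. Condition on such a graph $G^i$ and on the random bits, and suppose that the output is a $2$-factor $F$.

The graph $G^j$ arises from $G^i$ by deleting edges independently, with a probability between $\eta$ and $t\eta$. At least $n/2$ edges of $F$ lie on no cycle of length at most $2r+2$. Since $\eta n\to\infty$, with probability $1-o(1)$ one of them is deleted. On the other hand, for each edge $e$ of $F$ there are at most $4d^{4r+4}\le4n^{1/4}$ edges with an endpoint within distance $2r+1$ of an end of $e$, by \eqref{eq:r}. The probability that some edge $e$ of $F$ is deleted together with another one of these edges is at most
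\[
n\cdot4n^{1/4}\cdot t^2\eta^2=4t^2n^{-1/12}=o(1).
\]
Thus with probability $1-o(1)$ the hypotheses of Lemma~\ref{lem:parity} hold for $G^i$ and $G^j$, and the algorithm does not succeed on $G^j$.
\end{proof}

\end{document}
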